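\documentclass[reqno,a4paper]{amsart}

\usepackage{amsmath,amsthm,amssymb}
\usepackage{hyperref}

\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}

\newcommand{\NN}{\mathbb{N}}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\artanh}{artanh}
\DeclareMathOperator{\arcosh}{arcosh}

\begin{document}

\title[Sharp estimates for Jacobi polynomials]{Sharp pointwise estimates \\ for Jacobi polynomials}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We bound the full three-parameter family of Jacobi polynomials pointwise, with explicit absolute constants. The bounds have the best constant between the transition points and the correct order at those points. Beyond them they are two-sided, with the exact exponential rate. This strengthens and extends a theorem of Casarino, Ciatti and Martini on ultraspherical polynomials. We also find the best constants in the inequality of Haagerup and Schlichtkrull and in the recent inequality of Bai and Li, and we compute the exact maximum in the problem of Erd\'elyi, Magnus and Nevai.
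\end{abstract}

\maketitle

\section{Introduction}

The aim of this paper is to determine, uniformly in all the parameters, the size of the functions
\begin{equation}\label{eq:Y}
Y(x) = Y_n^{(\alpha,\beta)}(x) = (1-x)^{\alpha/2}(1+x)^{\beta/2}\, p_n(x), \qquad x\in(-1,1).
\end{equation}
Here $n\in\NN=\{0,1,\dots\}$, $\alpha,\beta\ge -1/2$, and $p_n$ is the positive multiple of the Jacobi polynomial $P_n^{(\alpha,\beta)}$ for which $\int_{-1}^1 Y^2\,dx=1$. We always write
\[
S=\alpha+\beta+1,\qquad \ell=n+S/2 .
\]

The ultraspherical case $\alpha=\beta=m$ provides the building blocks of the spherical harmonics on the $d$-dimensional sphere, $d\geq 2$. These are the functions
\[
X^d_{\ell,m}(x)=y^{-(d-2)/2}\,Y_{\ell-m-1/2}^{(m,m)}(x),\qquad y=\sqrt{1-x^2},
\]
where $m-(d-2)/2\in\NN$ and $\ell-m-1/2\in\NN$. Put $b=m/\ell$ and $a=\sqrt{1-b^2}$, and fix $\epsilon\in(0,1)$. Casarino, Ciatti and Martini, continuing their work \cite{CCM0} on multipliers for Grushin operators, proved in \cite[Theorem 1.1]{CCM} that
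\begin{equation}\label{eq:CCM1}
|X^d_{\ell,m}(x)|\lesssim_{d,\epsilon}
\begin{cases}
(\ell^{-1}+|x^2-a^2|)^{-1/4} &\text{for all $x$,}\\
|x|^{-1/2}(1-x^2)^{(c\ell-(d-2)/4)_+} &\text{for $|x|\ge 2a$}
\end{cases}
\end{equation}
when $m\ge\epsilon\ell$, with some $c=c(\epsilon)>0$, and that
\begin{equation}\label{eq:CCM2}
|X^d_{\ell,m}(x)|\lesssim_{d,\epsilon}
\begin{cases}
y^{-(d-2)/2}\bigl(\ell^{-2}(1+m)^{4/3}+|x^2-a^2|\bigr)^{-1/4} &\text{for all $x$,}\\
\ell^{(d-1)/2}\,2^{-m} &\text{for $y\le b/(2e)$}
\end{cases}
\end{equation}
when $m\le\epsilon\ell$. As usual, $\lesssim$ and $\simeq$ denote one- and two-sided inequalities up to constants that depend only on the subscripts. The proof in \cite{CCM} rests on asymptotic approximations by Hermite and Bessel functions, and its constants are not explicit.

Explicit bounds have been sought mainly in the region of oscillation. For $\alpha=\beta$ very precise ones are available \cite{Du,Lo,Fo,Kr2,Kr3}, and so they are for $|\alpha|,|\beta|\le 1/2$ \cite{CGW}. For unequal and unbounded parameters, the closest result is due to Krasikov \cite{Kr1}. Under some restrictions on the parameters, he bounds $\sqrt{(x-\xi_-)(\xi_+-x)}\,Y(x)^2$ by $3/\sqrt5$ between certain approximations $\xi_\pm$ of the extreme zeros.

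Much of the literature concerns the quantity
\[
M_n^{(\alpha,\beta)}=\sup_{-1<x<1}\sqrt{1-x^2}\;Y_n^{(\alpha,\beta)}(x)^2 .
\]
Erd\'elyi, Magnus and Nevai \cite{EMN} conjectured that $M_n^{(\alpha,\beta)}\lesssim\max\{1,(\alpha^2+\beta^2)^{1/4}\}$. Krasikov proposed a stronger, degree-dependent bound, and proved it for $n\ge6$ and $\alpha,\beta\ge(1+\sqrt2)/4$ \cite{Kr1}. Haagerup and Schlichtkrull \cite{HS} showed that
\begin{equation}\label{eq:HS}
M_n^{(\alpha,\beta)}\le \tfrac12\, C^2\,(2n+S)^{1/2}\qquad(\alpha,\beta\ge0)
\end{equation}
with $C<12$. Both conjectures were recently settled by Bai and Li \cite{BL}, in the form
\begin{equation}\label{eq:BL}
M_n^{(\alpha,\beta)}\le C_*^2\max\{1,\,S^{1/3},\,S^{1/2}(n+1)^{-1/6}\}\qquad(\alpha,\beta\ge-1/2)
\end{equation}
with $C_*=1.2\cdot10^5$. They note that necessarily $C_*\ge\sqrt{2/\pi}$, and leave the best constant open. In a companion paper, Li \cite{Li} proves the bound for $\sup|Y|$ conjectured by Koornwinder, Kostenko and Teschl \cite{KKT}.

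We replace \eqref{eq:CCM1} and \eqref{eq:CCM2} by a single stronger estimate, valid for all real $\alpha,\beta\ge0$, and we find the best constants in \eqref{eq:HS} and \eqref{eq:BL}. No uniform asymptotic expansion is needed. The main step is a bound for the modulus of a complex solution of the Jacobi equation. Its model is the inequality $J_\nu(x)^2+Y_\nu(x)^2\le\frac2\pi(x^2-\nu^2)^{-1/2}$ for Bessel functions \cite[\S13.74]{Wa}, which is classically derived from Nicholson's integral; Durand \cite{Du} carried that approach over to Gegenbauer functions. We use instead an energy identity on a half-line in the complex plane, that is, a Green transform in the sense of Hille \cite{Hi}, with a suitable weight. Two other known ideas enter. One is comparison with the Liouville--Green approximation \cite[Ch.~6]{Ol}. The other is to combine the differential equation with inequalities for real-rooted polynomials, which goes back to Laguerre and was developed by Foster and Krasikov \cite{FK}.

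To state the results, let $\alpha,\beta\ge0$ and define the transition points $x_\pm=x_0\pm r$ by
\begin{equation}\label{eq:Delta}
\Delta(x):=1-x^2-\frac{\alpha^2(1+x)+\beta^2(1-x)}{2\ell^2}=(x_+-x)(x-x_-).
\end{equation}
They satisfy $-1\le x_-<x_+\le1$; see \eqref{eq:r} for explicit formulas. Set
\begin{equation}\label{eq:delta}
\delta_\pm=\max\biggl\{\frac1{4\ell^2},\ \Bigl(\frac{r(1-x_\pm^2)}{\ell}\Bigr)^{2/3}\biggr\},
\end{equation}
and let $\delta(x)=\delta_+$ for $x\ge x_0$ and $\delta(x)=\delta_-$ for $x<x_0$. Finally, let $\Phi=0$ on $[x_-,x_+]$ and
\begin{equation}\label{eq:Phi}
\Phi(x)=\ell\,\biggl|\int_{x_\pm}^x\frac{|\Delta(s)|^{1/2}}{1-s^2}\,ds\biggr|\qquad\text{if }\pm(x-x_\pm)>0 .
\end{equation}

\begin{theorem}\label{thm:main}
Let $n\in\NN$ and $\alpha,\beta\ge0$. For all $x\in(-1,1)$,
\begin{equation}\label{eq:global}
|Y(x)|\le 6^{1/4}\,\bigl(\delta(x)+|\Delta(x)|\bigr)^{-1/4}\,e^{-\Phi(x)} .
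\end{equation}
If $x\in(x_-,x_+)$, then
\begin{equation}\label{eq:osc}
Y(x)^2\le\frac{2}{\pi\,\Delta(x)^{1/2}},
\end{equation}
while, if $x\notin[x_-,x_+]$, then
\begin{equation}\label{eq:exp}
\frac{e^{-2\Phi(x)}}{2\pi\bigl(|\Delta(x)|^{1/2}+6\,\delta(x)^{1/2}\bigr)}\le Y(x)^2\le\frac{e^{-2\Phi(x)}}{2e\,|\Delta(x)|^{1/2}} .
\end{equation}
The constants $2/\pi$ and $1/(2e)$ cannot be decreased. Moreover, at the transition points, $Y(x_\pm)^2\ge(12\pi)^{-1}\delta_\pm^{-1/2}$.
\end{theorem}

Thus \eqref{eq:global} can be reversed, up to an absolute constant, at every point outside $(x_-,x_+)$. Where $|\Delta|\gg\delta$, the ratio of the two bounds in \eqref{eq:exp} is close to $\pi/e<1.16$. It also follows that $\sup|Y|\simeq\min\{\delta_+,\delta_-\}^{-1/4}$. This does not recover the constant in Li's inequality, but it gives the true order: for $\alpha=\beta=n \geq 1$ we get $\sup Y^2\simeq n^{1/3}$, while that inequality gives $O(n)$.

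In Corollary \ref{cor:ultra} we specialize to $X^d_{\ell,m}$ and deduce \eqref{eq:CCM1} and \eqref{eq:CCM2}. The new estimate involves no $\epsilon$, its constant is independent of $d$, and its decay starts at the transition point with the exact rate. In addition, the term $\ell^{-1}$ in \eqref{eq:CCM1} is replaced by $\ell^{-1}(\ell-m)^{1/3}$, which is optimal. This is a gain in order of magnitude when $1\ll\ell-m\ll\ell$.

A refinement of \eqref{eq:osc} holds for $\alpha,\beta\ge-1/2$ and leads to our second result.

\begin{theorem}\label{thm:bernstein}
Let $n\in\NN$, $\alpha,\beta\ge-1/2$ and $\gamma=\max\{\alpha,\beta,1/2\}$. Then
\begin{align}
M_n^{(\alpha,\beta)}&\le G(\gamma):=\frac{\Gamma(\gamma+3/2)}{\sqrt\pi\,\Gamma(\gamma+1)},\label{eq:B1}\\
M_n^{(\alpha,\beta)}&\le\frac2\pi\,\Bigl(\gamma+\frac12\Bigr)^{1/3}\max\Bigl\{1,\frac{S}{n+1}\Bigr\}^{1/6},\label{eq:B2}\\
M_n^{(\alpha,\beta)}&\le\frac12\,(2n+S)^{1/2}\qquad\text{if }\alpha,\beta\ge0.\label{eq:B3}
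\end{align}
Equality holds in \eqref{eq:B1} if $n=0$, $\alpha=\gamma$ and $\beta\in\{\gamma,-1/2\}$; in \eqref{eq:B2} if $\alpha=-\beta=1/2$; and in \eqref{eq:B3} if $n=\alpha=\beta=0$.
\end{theorem}

So, for every $\gamma\ge1/2$, the maximum of $M_n^{(\alpha,\beta)}$ over all degrees and all $\alpha,\beta\in[-1/2,\gamma]$ is exactly $G(\gamma)\sim\sqrt{\gamma/\pi}$. Since $\gamma+1/2\le\max\{1,S\}$, the best constant in \eqref{eq:BL} is $C_*=\sqrt{2/\pi}$. The best constant in \eqref{eq:HS} is $C=1$.

Theorem \ref{thm:main} is assembled from Corollary \ref{cor:osc} and Propositions \ref{prp:exp} and \ref{prp:transition}, which treat the three regimes in turn. Theorem \ref{thm:bernstein} is proved in Section \ref{s:bernstein}, which depends only on Sections \ref{s:prelim} and \ref{s:osc}.

\section{Notation and preliminaries}\label{s:prelim}

We write $t_+=\max\{t,0\}$ when $t$ is a compound expression, and $0^0=1$. Values at $x=\pm1$ are understood as limits. Since $Y_n^{(\alpha,\beta)}(-x)=(-1)^nY_n^{(\beta,\alpha)}(x)$, it is enough to prove Theorem \ref{thm:main} for $x\ge x_0$.

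For $\theta\in(0,\pi)$, let
\[
u(\theta)=(\sin\theta)^{1/2}\,Y(\cos\theta),\qquad
v_1(\theta)=\frac1{4\sin^2(\theta/2)},\qquad v_2(\theta)=\frac1{4\cos^2(\theta/2)},
\]
and
\[
V=(\alpha^2-\tfrac14)v_1+(\beta^2-\tfrac14)v_2,\qquad
V_*=(\alpha^2-\tfrac14)_+\,v_1+(\beta^2-\tfrac14)_+\,v_2 .
\]
The Jacobi equation takes the form \cite[(4.24.2)]{Sz}
\begin{equation}\label{eq:odeu}
u''+(\ell^2-V)u=0,
\end{equation}
or equivalently
\begin{equation}\label{eq:odeY}
\bigl((1-x^2)Y'\bigr)'+\Bigl(\frac{\ell^2\Delta}{1-x^2}-\frac14\Bigr)Y=0 .
\end{equation}
From the value at $1$ and the norm of $P_n^{(\alpha,\beta)}$ \cite[(4.1.1), (4.3.3)]{Sz} we get, for $\alpha,\beta\geq 0$,
\begin{equation}\label{eq:endpoint}
\lim_{x\to1}\Bigl(\frac{1-x}2\Bigr)^{-\alpha}Y(x)^2
=\frac{\ell\,\Gamma(n+\alpha+1)\,\Gamma(n+\alpha+\beta+1)}{\Gamma(\alpha+1)^2\,\Gamma(n+1)\,\Gamma(n+\beta+1)} .
\end{equation}

\begin{lemma}\label{lem:points}
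Let $\alpha,\beta\ge0$ and $N=n+1/2$. Then $x_\pm\in[-1,1]$ and
\begin{equation}\label{eq:r}
x_0=\frac{\beta^2-\alpha^2}{4\ell^2},\qquad
r=\frac{\sqrt{N(N+\alpha)(N+\beta)(N+\alpha+\beta)}}{\ell^2}.
\end{equation}
Moreover $\delta_+\le4r^2$. If $x_+<0$, then $\delta_+$ equals the second entry in \eqref{eq:delta}.
\end{lemma}

\begin{proof}
Define $\varphi_1,\varphi_2\in(0,\pi)$ by $\cos\varphi_1=(\beta-\alpha)/(2\ell)$ and $\cos\varphi_2=(\alpha+\beta)/(2\ell)$. Completing the square in \eqref{eq:Delta} gives $x_0=\cos\varphi_1\cos\varphi_2$ and $r=\sin\varphi_1\sin\varphi_2$, so $x_\pm=\cos(\varphi_1\mp\varphi_2)$. Also
\[
\ell^2\sin^2\varphi_1=(N+\alpha)(N+\beta)\ \ge\ \ell^2\sin^2\varphi_2=N(N+\alpha+\beta)\ \ge\ \ell/2 .
\]
This gives \eqref{eq:r}, $r\ge1/(2\ell)$, and $1-x_+^2\le4\sin^2\varphi_1\le8\ell r^2$. Hence $\delta_+\le4r^2$. If $x_+<0$, then $1-x_+^2\ge1+x_+\ge2r$, so $r(1-x_+^2)/\ell\ge1/(2\ell^3)>(2\ell)^{-3}$.
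\end{proof}

We shall also use the following functions of $z\ge0$:
\[
g(z)=\Gamma(z+1/2)\,(e/z)^z,\qquad h(z)=\Gamma(z+1)\,(e/z)^z .
\]

\begin{lemma}\label{lem:gamma}
The function $g$ is increasing, with $g(1/2)=\sqrt{2e}$ and $g(\infty)=\sqrt{2\pi}$. The function $h$ is log-concave, and
\begin{equation}\label{eq:h}
2\pi z\le h(z)^2\le2\pi(z+1/2),\qquad \sqrt\pi\,h(2z)=g(z)h(z).
\end{equation}
For $\gamma\ge1/2$,
\begin{equation}\label{eq:G}
\frac{8}{3\pi^2}(\gamma+1)\le G(\gamma)^2\le\frac4{\pi^2}\Bigl(\gamma+\frac12\Bigr).
\end{equation}
\end{lemma}

\begin{proof}
With $\psi=\Gamma'/\Gamma$, we have
\[
\psi'(z+1)<\psi'(z+\tfrac12)=\sum_{j\ge0}\frac1{(z+j+1/2)^2}<\sum_{j\geq 0}\frac1{(z+j)(z+j+1)}=\frac1z,
\]
so $g$ and $h$ are log-concave. Stirling's formula gives the lower bound for $h$ and the value $g(\infty)$, and a log-concave function with a positive limit at infinity is increasing. The upper bound for $h$ follows from
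\[
h(z)=g(z+\tfrac12)\,(z+\tfrac12)^{1/2}\,e^{-1/2}\bigl(1+\tfrac1{2z}\bigr)^z ,
\]
and the identity in \eqref{eq:h} is the duplication formula. Finally, since $\psi$ is concave, $\Gamma(z+1/2)^2/(\Gamma(z)\Gamma(z+1))$ is increasing. Taking $z=\gamma+1$ and $z=\gamma+1/2$, we see that $G(\gamma)^2/(\gamma+1)$ increases and $G(\gamma)^2/(\gamma+1/2)$ decreases. As $G(1/2)=2/\pi$, this gives \eqref{eq:G}.
\end{proof}

\section{The oscillatory regime}\label{s:osc}

In this section $\alpha,\beta\ge-1/2$ and $\ell>0$. We first exhibit $u$ as the imaginary part of a solution that decays in the upper half-plane.

\begin{lemma}\label{lem:U}
Equation \eqref{eq:odeu} has a holomorphic solution $U$ on the strip $0<\re\theta<\pi$ such that
\[
\im U=u\quad\text{and}\quad\im(\overline U\,U')=2\ell/\pi\qquad\text{on }(0,\pi).
\]
For each $\theta_0\in(0,\pi)$, both $U(\theta_0+is)$ and $U'(\theta_0+is)$ are $O(e^{-\ell s})$ as $s\to+\infty$.
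\end{lemma}

\begin{proof}
Let $w(z)=(1-z)^\alpha(1+z)^\beta$, with principal branches, and
\[
q(z)=\int_{-1}^1\frac{p_n(t)\,w(t)}{z-t}\,dt .
\]
For $\im z<0$, the quotient $q/w$ is a constant multiple of the Jacobi function of the second kind, so it solves the same equation as $p_n$ \cite[\S4.61]{Sz}. The map $\theta \mapsto z=\cos\theta$ sends the upper half of the strip into $\{\im z<0\}$. Therefore
\[
U(\theta)=\pi^{-1}(\sin\theta)^{1/2}\,w(z)^{-1/2}\,q(z)
\]
solves \eqref{eq:odeu} there. It extends to the whole strip, on which $V$ is holomorphic. The Sokhotski--Plemelj formula $\im q(x-i0)=\pi p_n(x)w(x)$ shows that $\im U=u$ on $(0,\pi)$.

By orthonormality, the Laurent series of $q$ at infinity starts with the power $z^{-n-1}$, and $zp_n(z)q(z)\to1$. Let $\theta=\theta_0+is$ and $s\to+\infty$. Then $|z|\sim e^s/2$ and $\tan\theta\to i$, and $d/d\theta=-\tan\theta\cdot z\,d/dz$. Counting powers of $z$, we find that $U=O(e^{-\ell s})$ and
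\[
U'/U\to i\ell,\qquad u'/u\to-i\ell,\qquad Uu=\pi^{-1}\sin\theta\;p_n(z)q(z)\to i/\pi,
\]
where $u$ is continued holomorphically. So the constant Wronskian $Uu'-U'u$ equals $2\ell/\pi$. On $(0,\pi)$ this Wronskian is $\im(\overline UU')$, because $u=\im U$.
\end{proof}

If $\alpha,\beta\ge1/2$, then on each vertical line $\re V$ is largest on the real axis, and this is all that the argument below requires. To cover smaller parameters we introduce a weight. Put
\begin{gather*}
\mu=(1-2|\alpha|)_+,\qquad \nu=(1-2|\beta|)_+,\qquad c=(\mu+\nu)/4\in[0,1/2],\\
\phi(\theta)=\sin^{\mu/2}(\theta/2)\cos^{\nu/2}(\theta/2).
\end{gather*}
Since $\frac\mu2(\frac\mu2-1)=\min\{\alpha^2-\frac14,0\}$, and likewise for $\nu$, differentiation gives
\begin{equation}\label{eq:phi}
\phi''/\phi=V-V_*-c^2 .
\end{equation}

\begin{lemma}\label{lem:weight}
Fix $\theta_0\in(0,\pi)$. For $s\ge0$ let $\omega(s)=\phi(\theta_0+is)^2$ and $\Omega=\re\omega$. Then
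\[
\Omega(s)>0,\qquad \frac{\Omega'(s)}{\Omega(s)}\ge2c\tanh\frac s2,\qquad
\re\bigl(\omega(s)V_*(\theta_0+is)\bigr)\le\Omega(s)V_*(\theta_0).
\]
\end{lemma}

\begin{proof}
For $\theta=\theta_0+is$ we have
\[
\sin\frac\theta2=\sin\frac{\theta_0}2\,\cosh\frac s2\;\frac{e^{i\chi_1}}{\cos\chi_1},\qquad
\cos\frac\theta2=\cos\frac{\theta_0}2\,\cosh\frac s2\;\frac{e^{-i\chi_2}}{\cos\chi_2},
\]
where
\[
\chi_1=\arctan\Bigl(\cot\frac{\theta_0}2\tanh\frac s2\Bigr),\qquad
\chi_2=\arctan\Bigl(\tan\frac{\theta_0}2\tanh\frac s2\Bigr).
\]
These angles are nonnegative and increasing in $s$, and $\chi_1+\chi_2<\pi/2$. The argument of $\omega$ is $\chi=\mu\chi_1-\nu\chi_2\in[-\chi_2,\chi_1]$. Hence
\[
\Omega(s)=\Omega(0)\,\Bigl(\cosh\frac s2\Bigr)^{4c}\frac{\cos\chi}{\cos^\mu\chi_1\cos^\nu\chi_2}>0
\]
and
\[
\frac{\Omega'}\Omega-2c\tanh\frac s2=\mu\chi_1'\,(\tan\chi_1-\tan\chi)+\nu\chi_2'\,(\tan\chi_2+\tan\chi)\ge0 .
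\]

The function $v_1$ occurs in $V_*$ only if $\alpha>1/2$, and then $\mu=0$. In that case, since $0\le\nu\chi_2\le\nu\chi_2+2\chi_1<\pi$ and $|v_1(\theta)|\le v_1(\theta_0)$,
\[
\re(\omega v_1(\theta))=|\omega||v_1(\theta)|\cos(\nu\chi_2+2\chi_1)\le|\omega||v_1(\theta)|\cos(\nu\chi_2)\le\Omega\,v_1(\theta_0).
\]
The term containing $v_2$ is treated in the same way.
\end{proof}

\begin{proposition}\label{prp:osc}
If $\theta_0\in(0,\pi)$ and $V_*(\theta_0)<\ell^2$, then
\[
u(\theta_0)^2\le|U(\theta_0)|^2\le\frac2\pi\,\frac{\ell}{\sqrt{\ell^2-V_*(\theta_0)}} .
\]
\end{proposition}

\begin{proof}
Let $k=\sqrt{\ell^2-V_*(\theta_0)}$ and $f(s)=(U/\phi)(\theta_0+is)$. By \eqref{eq:odeu} and \eqref{eq:phi},
\[
(\omega f')'=\bigl(\ell^2-c^2-V_*(\theta_0+is)\bigr)\,\omega f .
\]
As $\phi'/\phi$ is bounded on the half-line, $|\omega|(|f|^2+|f'|^2)=O(e^{-2\ell s})$. So we may multiply by $\bar f$ and integrate by parts:
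\[
-\omega(0)f'(0)\overline{f(0)}=\int_0^\infty\Bigl(\omega|f'|^2+\bigl(\ell^2-c^2-V_*(\theta_0+is)\bigr)\omega|f|^2\Bigr)\,ds .
\]
The left-hand side is the value of $-i\,\overline U(U'-U\phi'/\phi)$ at $\theta_0$. Its real part is $2\ell/\pi$, by Lemma \ref{lem:U}. Therefore, by Lemma \ref{lem:weight},
\begin{equation}\label{eq:energy}
\frac{2\ell}\pi\ge\int_0^\infty\Omega\,\bigl(|f'|^2+(k^2-c^2)|f|^2\bigr)\,ds .
\end{equation}

Now write $t=\tanh(s/2)$ and $H=k+ct>0$. Using Lemma \ref{lem:weight} and $c/2\ge c^2$, we get
\[
H^2-H'-H\,\frac{\Omega'}{\Omega}\le H^2-\frac c2(1-t^2)-2ctH=k^2-c^2t^2-\frac c2(1-t^2)\le k^2-c^2 .
\]
Since $2H|ff'|\le|f'|^2+H^2|f|^2$, the integrand in \eqref{eq:energy} is at least $-(\Omega H|f|^2)'$. Thus $2\ell/\pi\ge\Omega(0)H(0)|f(0)|^2=k\,|U(\theta_0)|^2$.
\end{proof}

\begin{corollary}\label{cor:osc}
For $\alpha,\beta\ge0$, the estimate \eqref{eq:osc} holds, and $2/\pi$ is the best constant.
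\end{corollary}

\begin{proof}
If $x=\cos\theta$, then $\ell^2\Delta(x)=(\ell^2-\alpha^2v_1-\beta^2v_2)\sin^2\theta\le(\ell^2-V_*)\sin^2\theta$, so Proposition \ref{prp:osc} gives \eqref{eq:osc}. If $\alpha=\beta=1/2$, then $u(\theta)=\sqrt{2/\pi}\,\sin\ell\theta$. Hence $Y(0)^2=2/\pi$ for even $n$, while $\Delta(0)\to1$ as $n\to\infty$.
\end{proof}

\section{The exponential regime}\label{s:exp}

In this section $\alpha>0$ and $\beta\ge0$. Then $\Delta(1)=-\alpha^2/\ell^2<0$, so $x_+<1$. We work on $[x_+,1)$, where $P:=-\ell^2\Delta$ is nonnegative. We shall enclose $Y$ by means of two monotone quantities that have the same limit at $1$, and we begin by computing this limit.

\begin{lemma}\label{lem:limit}
With $N=n+1/2$,
\[
R:=\lim_{x\to1}|\Delta(x)|^{1/2}\,Y(x)^2e^{2\Phi(x)}
=\frac{\alpha}{h(\alpha)^2}\,\frac{g(N+\alpha)\,g(N+\alpha+\beta)}{g(N)\,g(N+\beta)} .
\]
Consequently
\begin{equation}\label{eq:R}
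\frac{\alpha}{2\pi(\alpha+1/2)}\le R\le\frac1{2e},
\end{equation}
and $R\to1/(2e)$ if $n=\beta=0$ and $\alpha\to\infty$.
\end{lemma}

\begin{proof}
Let $\Lambda(z)=z\log z$. In view of \eqref{eq:endpoint}, the formula for $R$ amounts to
\begin{multline}\label{eq:Philimit}
\lim_{x\to1}\Bigl(2\Phi(x)+\alpha\log\frac{1-x}2\Bigr)\\
=2\Lambda(\alpha)+\Lambda(N)+\Lambda(N+\beta)-\Lambda(N+\alpha)-\Lambda(N+\alpha+\beta).
\end{multline}
To prove this, fix $\alpha,\beta$ and regard $N\ge0$ as a real variable, with $\ell=N+(\alpha+\beta)/2$. The formulas \eqref{eq:r} remain valid, and $\Phi(x)$ is continuous in $N$. For $N=0$ we have $r=0$, $x_0=(\beta-\alpha)/(\alpha+\beta)$ and
\[
2\Phi(x)=\int_{x_0}^x\Bigl(\frac\alpha{1-s}-\frac\beta{1+s}\Bigr)\,ds .
\]
So the limit is $\Lambda(\alpha)+\Lambda(\beta)-\Lambda(\alpha+\beta)$, in agreement with \eqref{eq:Philimit}. For $N>0$, since $\partial_NP(s)=-2\ell(1-s^2)$ and $P(x_+)=0$,
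\[
-\partial_N\Phi(x)=\int_{x_+}^x\frac{ds}{\sqrt{(s-x_0)^2-r^2}}=\arcosh\frac{x-x_0}r .
\]
Now $2\ell^2(1-x_0)=N(N+\beta)+(N+\alpha)(N+\alpha+\beta)$. Together with \eqref{eq:r}, this shows that $-2\partial_N\Phi(x)$ increases to
\[
\log\frac{(N+\alpha)(N+\alpha+\beta)}{N(N+\beta)}
\]
as $x\to1$. Integration in $N$ and monotone convergence give \eqref{eq:Philimit}. The other assertions follow from Lemma \ref{lem:gamma}.
\end{proof}

\begin{proposition}\label{prp:exp}
The function $Ye^\Phi$ is positive and decreasing on $[x_+,1)$. The estimates \eqref{eq:exp} hold on $(x_+,1)$, and $1/(2e)$ is the best constant in the upper one.
\end{proposition}

\begin{proof}
A dot will denote $(1-x^2)\,d/dx$, the derivative with respect to $\artanh x$. Then $\dot\Phi=\sqrt P$, and \eqref{eq:odeY} reads
\begin{equation}\label{eq:odet}
\ddot Y=\bigl(P+(1-x^2)/4\bigr)\,Y .
\end{equation}
We start with a convexity argument, as in \cite[\S5]{CCM}. Near $1$ the function $Y$ is positive, and it tends to $0$. If it had a last zero in $[x_+,1)$, it would be positive and convex in $\artanh x$ from that point on, and could not tend to $0$. So $Y>0$ on $[x_+,1)$, and the zeros $z_1,\dots,z_n$ of $p_n$ lie in $(-1,x_+)$. Consider
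\[
\rho:=-\frac{\dot Y}Y=\frac{\alpha(1+x)-\beta(1-x)}2-\sum_{j=1}^n(1-x)\,\frac{1+x}{x-z_j}.
\]
Each term of the sum is a product of two positive decreasing functions. Hence $\rho$ increases, with limit $\alpha$. By \eqref{eq:odet}, $\rho^2=\dot\rho+P+(1-x^2)/4>P$. So $\rho$ never vanishes, $\rho>\sqrt P$, and $Ye^\Phi$ decreases. Moreover $\dot\rho\le\rho^2-P\le2\rho(\rho-\sqrt P)$, which means that
\begin{equation}\label{eq:mono1}
\rho\,Y^2e^{2\Phi}\quad\text{is decreasing.}
\end{equation}

Next, on $(x_+,1)$, let
\begin{gather*}
W=P^{-1/4}e^{-\Phi},\qquad L=\frac{P'}P=\frac1{x-x_+}+\frac1{x-x_-},\\
\sigma=-\frac{\dot W}W=\sqrt P+\frac{1-x^2}4\,L .
\end{gather*}
Then
\[
\frac{\ddot W}W=\sigma^2-\dot\sigma=P+\frac{1-x^2}4\Bigl[(1-x^2)\Bigl(\frac{L^2}4-L'\Bigr)+2xL\Bigr].
\]
Since $-L'\ge L^2/2$ and $L\ge2/(1+x)$, the expression in square brackets is at least
\[
L\Bigl(\frac34(1-x^2)L+2x\Bigr)\ge L\,\frac{3+x}2\ge\frac{3+x}{1+x}>1 .
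\]
Thus $\ddot W/W>\ddot Y/Y$, so the Wronskian $W\dot Y-\dot WY=WY(\sigma-\rho)$ is decreasing. It tends to $0$ as $x\to1$, because $Y\to0$ while $W,\sigma,\rho$ stay bounded. Therefore it is positive, that is,
\begin{equation}\label{eq:mono2}
\rho<\sigma,\qquad\text{and}\qquad (Y/W)^2=\sqrt P\,Y^2e^{2\Phi}\quad\text{is increasing.}
\end{equation}

The monotone quantities in \eqref{eq:mono1} and \eqref{eq:mono2} both tend to $\ell R$. Using \eqref{eq:R} and $\rho\le\alpha$, we conclude that
\begin{equation}\label{eq:squeeze}
\frac{\ell}{2\pi(\rho+1/2)}\le\frac{\ell R}\rho\le Y^2e^{2\Phi}\le\frac{R}{|\Delta|^{1/2}}\le\frac1{2e\,|\Delta|^{1/2}} .
\end{equation}
This proves the upper estimate, and Lemma \ref{lem:limit} shows that its constant is optimal.

Since $1/2\le\ell\delta_+^{1/2}$, the lower estimate follows from \eqref{eq:squeeze} once we know that
\begin{equation}\label{eq:rho}
\rho\le\sqrt P+5\ell\delta_+^{1/2}.
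\end{equation}
Let $\tau=\delta_+/(4r)$, so that $\tau\le r$ by Lemma \ref{lem:points}. If $x\ge x_++\tau$, then $1-x^2\le1-x_+^2+2(x-x_+)$ and \eqref{eq:delta} give
\[
\rho-\sqrt P<\frac{1-x^2}{4}\,L\le\frac{1-x^2}{2(x-x_+)}\le\frac{2r(1-x_+^2)}{\delta_+}+1\le4\ell\delta_+^{1/2}.
\]
On $[x_+,x_++\tau]$ we have $P\le\ell^2\tau(2r+\tau)\le\ell^2\delta_+$. So let $x<x_++\tau$. If $x_++\tau<1$, then $\rho(x)\le\rho(x_++\tau)\le5\ell\delta_+^{1/2}$. Otherwise $\rho(x)\le\alpha=\sqrt{P(1)}\le\ell\delta_+^{1/2}$. This proves \eqref{eq:rho}.
\end{proof}

\section{The transition regime}\label{s:transition}

The upper bounds obtained so far blow up at $x_+$. We close the gap by showing that $|Y|$ can grow very little on a short interval ending at $x_+$.

\begin{proposition}\label{prp:transition}
Let $\alpha,\beta\ge0$. For all $x\in[x_0,1)$,
\[
Y(x)^2\le\frac{64}{9\pi}\,\delta_+^{-1/2}\,e^{-2\Phi(x)} .
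\]
\end{proposition}

\begin{proof}
Let again $\tau=\delta_+/(4r)\le r$, and let $x_1=x_+-\tau$. On $[x_0,x_1]$ we have $\Delta\ge\tau(2r-\tau)\ge\delta_+/4$. So \eqref{eq:osc} gives $Y^2\le\frac4\pi\delta_+^{-1/2}$ there. Since $Ye^\Phi$ is positive and decreasing on $[x_+,1)$, an interval that is empty if $\alpha=0$, it is enough to show that
\begin{equation}\label{eq:growth}
Y_{\max}:=\max_{[x_1,1]}|Y|\le\tfrac43\,|Y(x_1)| .
\end{equation}

The maximum is attained at some $x_2\in[x_1,x_+]$. We may assume that $x_2>x_1$ and, changing the sign of $Y$ if necessary, that $Y(x_2)=Y_{\max}$. The function $(1-x^2)Y'$ vanishes at $x_2$: either $x_2$ is an interior extremum, or $x_2=1$, $\alpha=0$ and $Y$ is smooth at $1$. Let $x\in[x_1,x_2]$ be such that $Y\ge0$ on $[x,x_2]$. Integrating \eqref{eq:odeY} twice, we obtain
\[
Y_{\max}-Y(x)\le I\,Y_{\max},\qquad
I=\int_{x_1}^{x_+}\frac1{1-t^2}\int_t^{x_+}\frac{\ell^2\Delta(s)}{1-s^2}\,ds\,dt .
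\]
For $x_1\le t\le s\le x_+$ we have $(s-x_-)/(1+s)\le2r/(1+x_+)$, and $1+t\ge(1+x_+)/2$ because $\tau\le r\le(1+x_+)/2$. Therefore
\[
I\le\frac{4\ell^2r}{(1+x_+)^2}\int_{x_1}^{x_+}\frac1{1-t}\int_t^{x_+}\frac{x_+-s}{1-s}\,ds\,dt .
\]
The last double integral is at most $\tau$, and also at most $\tau^3/(6(1-x_+)^2)$. Hence
\[
I\le\min\biggl\{\frac{\ell^2\delta_+}{(1+x_+)^2},\ \frac{\ell^2\delta_+^3}{96\,r^2(1-x_+^2)^2}\biggr\}.
\]
If $\delta_+$ equals the second entry in \eqref{eq:delta}, then $I\le1/96$. If not, then $\ell^2\delta_+=1/4$ and $x_+\ge0$ by Lemma \ref{lem:points}, so $I\le1/4$. In both cases $Y(x)\ge\frac34Y_{\max}$. In particular $Y$ has no zero in $[x_1,x_2]$, so we can take $x=x_1$, and \eqref{eq:growth} follows.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
By symmetry, let $x\ge x_0$. Corollary \ref{cor:osc} and Proposition \ref{prp:exp} give \eqref{eq:osc}, \eqref{eq:exp} and the optimality of the constants. Combined with Proposition \ref{prp:transition}, they show that
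\[
(\delta_++|\Delta|)\,Y^4e^{4\Phi}\le\Bigl(\frac{64}{9\pi}\Bigr)^2+\Bigl(\frac2\pi\Bigr)^2<6,
\]
which is \eqref{eq:global}. If $\alpha>0$, the lower bound for $Y(x_+)^2$ follows by letting $x\to x_+$ in \eqref{eq:exp}. If $\alpha=0$, then $x_+=1$, and $Y(1)^2=\ell=\frac12\delta_+^{-1/2}$ by \eqref{eq:endpoint}.
\end{proof}

We now return to the functions $X^d_{\ell,m}$, with $a$, $b$ and $y$ as in the introduction.

\begin{corollary}\label{cor:ultra}
Let $\delta=\ell^{-2}\max\{1/4,(am^2)^{2/3}\}$. Let $E(x)=1$ for $|x|\le a$, and
\[
E(x)=\biggl(\frac{|x|+\sqrt{x^2-a^2}}{a}\biggr)^{\ell}\biggl(\frac{ay}{b|x|+\sqrt{x^2-a^2}}\biggr)^{m}\qquad\text{for }|x|>a.
\]
Then, for all $d\ge2$ and $x\in(-1,1)$,
\begin{equation}\label{eq:ultra}
|X^d_{\ell,m}(x)|\le6^{1/4}\,y^{-(d-2)/2}\,\bigl(\delta+|x^2-a^2|\bigr)^{-1/4}E(x),
\end{equation}
and for $|x|\ge a$ the reverse inequality holds up to an absolute constant. Furthermore, \eqref{eq:ultra} implies \eqref{eq:CCM1}, with $c=1/8$, and \eqref{eq:CCM2}.
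\end{corollary}

\begin{proof}
For $\alpha=\beta=m$ we have $\Delta(x)=a^2-x^2$, $r=a$ and $\delta_\pm=\delta$. For $x>a$ and $v=\sqrt{1-a^2/x^2}$, differentiation shows that $\Phi(x)=m\artanh(v/b)-\ell\artanh v$. This says that $e^{-\Phi}=E$. So the first two assertions are special cases of Theorem \ref{thm:main}.

For the last one we use two elementary bounds:
\begin{equation}\label{eq:E}
E(x)\le\min\{1,ey/b\}^m\quad(m>0),\qquad E(x)\le y^{\ell(1-a/|x|)^2}\quad(|x|\ge a).
\end{equation}
It suffices to check them for $x>a$. The substitution $t=\sqrt{1-s^2}$ in \eqref{eq:Phi} gives
\[
\Phi(x)=\ell\int_y^b\frac{\sqrt{b^2-t^2}}{t\sqrt{1-t^2}}\,dt\ge\ell\int_y^b\frac{b-t}t\,dt\ge m\log\frac b{ey}.
\]
Chebyshev's inequality for two increasing functions and the measure $s\,ds$ gives
\[
\Phi(x)\ge\ell\int_0^x\frac{(1-a/s)_+}{1-s^2}\,s\,ds\ge\ell\Bigl(1-\frac ax\Bigr)^2\log\frac1y .
\]
This proves \eqref{eq:E}. Now let $k=(d-2)/2$, and recall that $k\le m$.

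Suppose that $m\ge\epsilon\ell$. Since $a^2\simeq(\ell-m)/\ell$ and $\ell-m\geq 1/2$, we have $\delta\simeq_\epsilon\ell^{-1}(\ell-m)^{1/3}\gtrsim\ell^{-1}$. By \eqref{eq:E}, $y^{-k}E\le(e/\epsilon)^k$. If $|x|\ge2a$, then also $y^{-k}E\le y^{\ell/4-k}$ and $x^2-a^2\ge3x^2/4$. Hence \eqref{eq:CCM1} holds with $c=1/8$.

Suppose that $m\le\epsilon\ell$. Then $\delta\simeq_\epsilon\ell^{-2}(1+m)^{4/3}$, which gives the first line of \eqref{eq:CCM2}. The second follows from $\delta^{-1/4}\le(2\ell)^{1/2}$. Indeed, if $m=0$, then $k=0$; and if $m>0$ and $y\le b/(2e)$, then $y^{-k}E\le(e/b)^k2^{k-m}\le(4e\ell)^k2^{-m}$. All these bounds extend to $x=\pm1$ by continuity.
\end{proof}

\section{Bernstein-type inequalities}\label{s:bernstein}

Since $M_n^{(\alpha,\beta)}=\sup u^2$, Theorem \ref{thm:bernstein} will follow from Proposition \ref{prp:osc} if $V_*$ stays sufficiently far below $\ell^2$ at the extrema of $u$. Put
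\[
A=\alpha+\tfrac12,\qquad B=\beta+\tfrac12,\qquad \kappa=\gamma-\tfrac12,\qquad \lambda=n(n+S)=\ell^2-S^2/4 .
\]

\begin{proposition}\label{prp:critical}
Let $n\ge1$ and $A,B,\kappa>0$. Let $\theta_0\in(0,\pi)$ be such that $u'(\theta_0)=0\neq u(\theta_0)$. Then $0<V_*(\theta_0)<\ell^2$, and $T=\ell^2/(\ell^2-V_*(\theta_0))$ satisfies
\begin{equation}\label{eq:cubic}
T(T-1)^2\le\frac{\kappa^2\ell^2}{3\lambda}.
\end{equation}
\end{proposition}

\begin{proof}
Write $u'/u=\zeta+\eta$, where
\[
\zeta=\frac A2\cot\frac\theta2-\frac B2\tan\frac\theta2,\qquad
\eta=\frac d{d\theta}\log|p_n(\cos\theta)|=\sum_{j=1}^{2n}c_j,\qquad c_j=\frac12\cot\frac{\theta-\theta_j}2,
\]
and $\theta_1,\dots,\theta_{2n}$ are the zeros of $p_n(\cos\theta)$ in $(-\pi,\pi)$. With $m_j=c_j^2+1/4$ we have $c_j'=-m_j$, $c_j''=2c_jm_j$ and $-c_j'''=2m_j^2+4c_j^2m_j\ge6c_j^2m_j$. By the Cauchy--Schwarz inequality,
\begin{equation}\label{eq:schwarz}
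\eta'<0,\qquad 3(\eta'')^2\le2\,\eta'\eta''' .
\end{equation}
(This is the familiar positivity of the Schwarzian derivative of a Pick function.) As for $\zeta$, direct computation gives
\[
\zeta^2=A^2v_1+B^2v_2-S^2/4,\qquad D:=-\zeta'=Av_1+Bv_2=S/2+\zeta\cot\theta,
\]
and consequently $\zeta\zeta''=D\zeta\cot\theta+\zeta^2/\sin^2\theta\ge-D^2/4$.

The Jacobi equation is equivalent to $\eta'+\eta^2+2\zeta\eta+\lambda=0$. We differentiate it twice, and from now on evaluate all functions at $\theta_0$, where $\eta=-\zeta$. This yields
\begin{align*}
\Sigma:=-\eta'&=\lambda-\zeta^2=\ell^2-A^2v_1-B^2v_2,\\
-\eta''&=2D\zeta,\\
-\eta'''&=2\Sigma^2+4D\Sigma-2\zeta\zeta''\le2(\Sigma+D)^2 .
\end{align*}
So \eqref{eq:schwarz} implies
\begin{equation}\label{eq:key}
\Sigma>0,\qquad 3(\lambda-\Sigma)\Bigl(\frac D{\Sigma+D}\Bigr)^2\le\Sigma .
\end{equation}

Let $D_*$ be obtained from $D=Av_1+Bv_2$ by keeping only the terms whose coefficient exceeds $1$. Since $V_*=(A-1)_+Av_1+(B-1)_+Bv_2$, we have
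\[
0<V_*\le\kappa D_*,\qquad K:=\ell^2-V_*\ge\Sigma+D_*>0 .
\]
Let $\xi=V_*/(\kappa K)=(T-1)/\kappa$. Then $\xi\le D_*/K\le D/(\Sigma+D)$ and $\Sigma\le(1-\xi)K$. As $\lambda-\Sigma=\zeta^2\geq 0$, it follows from \eqref{eq:key} that
\[
3\lambda\xi^2\le(1+3\xi^2)\Sigma\le(1+3\xi^2)(1-\xi)K\le K,
\]
the last step because $1-3\xi+3\xi^2>0$. Since $K=\ell^2/T$, this is \eqref{eq:cubic}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:bernstein}]
Write $M=M_n^{(\alpha,\beta)}$. If $\alpha=-\beta=1/2$, then $u(\theta)=\sqrt{2/\pi}\,\sin\ell\theta$, and equality holds in \eqref{eq:B2}.

Suppose first that $n=0$ and, by symmetry, that $A\ge B$. Then $u^2$ is the multiple of $\sin^{2A}(\theta/2)\cos^{2B}(\theta/2)$ with integral $1$ over $(0,\pi)$, so
\[
M=\frac{A^AB^B}{(A+B)^{A+B}}\,\frac{\Gamma(A+B+1)}{\Gamma(A+1/2)\,\Gamma(B+1/2)}=\frac{h(A+B)}{g(A)\,g(B)} .
\]
By Lemma \ref{lem:gamma}, $h(A+B)/h(A)\le h(2B)/h(B)=g(B)/\sqrt\pi$, with equality if $B\in\{0,A\}$. Hence
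\[
M\le\frac{h(A)}{\sqrt\pi\,g(A)}=G(\alpha)\le G(\gamma).
\]
This is \eqref{eq:B1}, with its cases of equality. It implies \eqref{eq:B2}, by \eqref{eq:G} and $\gamma+1/2\le\max\{1,S\}$. The case $n=0$ of \eqref{eq:B3} is \cite[Lemma 4.3]{HS}, and $M_0^{(0,0)}=1/2$.

Suppose now that $n\ge1$. If $\kappa=0$, then $V_*=0$, and Proposition \ref{prp:osc} gives $M\le2/\pi$, which implies all three estimates. So let $\kappa>0$. For fixed $\theta$, the value $u(\theta)$ is continuous in $\alpha$ and $\beta$, and so are the claimed bounds; hence we may assume that $A,B>0$. Then $u^2$ attains its maximum inside $(0,\pi)$. By Propositions \ref{prp:osc} and \ref{prp:critical},
\[
M\le\frac2\pi\sqrt T
\]
for some $T>1$ satisfying \eqref{eq:cubic}. Note that $F(T)=T(T-1)^2$ is strictly increasing for $T\ge1$.

Let $t=\max\{1,S/(n+1)\}$, so that $S/n\le2t$ and $1\le t\le1+\kappa$. The ratio $\ell^2/\lambda=(1+s/2)^2/(1+s)$ increases with $s=S/n$. So it is at most $(1+t)^2/(1+2t)\le\frac49(1+2t)$, and
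\begin{equation}\label{eq:F}
F(T)\le\frac49\,\kappa^2\,\frac{1+2t}3 .
\end{equation}

Since $t\le1+\kappa$, the right-hand side of \eqref{eq:F} is at most $F(1+2\kappa/3)$. Thus $T\le1+2\kappa/3=\frac23(\gamma+1)$, and \eqref{eq:B1} follows from \eqref{eq:G}.

Next, let $z=(1+\kappa)^{1/3}$. As $z\ge1$, we have $\frac23\kappa=\frac23(z^3-1)\le z(z^2-1)$. As $t\ge1$, \eqref{eq:F} then gives
\[
F(T)\le t\,z^2(z^2-1)^2\le F(t^{1/3}z^2).
\]
Thus $T\le t^{1/3}z^2$, which proves \eqref{eq:B2}.

Finally, let $\alpha,\beta\ge0$. Then $\ell\ge3/2$, so $\lambda=n(2\ell-n)\ge2\ell-1\ge4\ell/3$. Also $\kappa\le S\le2(\ell-1)$. Therefore \eqref{eq:cubic} gives $F(T)\le F(\ell)$, and $M\le\frac2\pi\sqrt\ell<\frac12\sqrt{2\ell}$. This proves \eqref{eq:B3}.
\end{proof}

\end{document}
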